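\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\cont{\mathfrak c}
\newcommand\PP{\mathcal P}
\newcommand\QQ{\mathcal Q}
\newcommand\FF{\mathcal F}
\newcommand\ind{\operatorname{ind}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\res{\mathord{\upharpoonright}}
\newcommand\iv{^{-1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conditions}[theorem]{Conditions}

\begin{document}

\title{Locally Connected Continua of Inductive Dimension One
Without Convergent Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct in ZFC a separable locally connected continuum of large
inductive dimension one with no convergent sequences. Under
$\diamondsuit$, there is such a continuum all of whose finite powers are
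hereditarily separable. This answers a question of Hart and Kunen.
\end{abstract}

\section{Introduction}
\label{sec-intro}

Spaces are Hausdorff, and a \emph{continuum} is a compact connected space.
A convergent sequence is \emph{nontrivial} if its terms are distinct. We
write HS for ``hereditarily separable'' and $\cont$ for $2^{\aleph_0}$.
For the dimension functions $\dim$, $\ind$ and $\Ind$, see \cite{Eng};
compact spaces satisfy $\dim\le\ind\le\Ind$. A Banach space is
\emph{Grothendieck} if weak$^*$ convergent sequences in its dual converge
weakly. We prove two theorems, the first of them in ZFC.

\begin{theorem}
\label{thm-zfc}
There is a separable locally connected continuum $Z$ of weight $\cont$
with no nontrivial convergent sequences such that
$\dim(Z)=\ind(Z)=\Ind(Z)=1$. Moreover, the closure of each countably
infinite discrete subspace of $Z$ is a copy of $\beta\omega$, and $C(Z)$
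is a Grothendieck space.
\end{theorem}

\begin{theorem}
\label{thm-hs}
If $\diamondsuit$ holds, then there is a locally connected continuum $Z$
with no nontrivial convergent sequences such that
$\dim(Z)=\ind(Z)=\Ind(Z)=1$ and every finite power of $Z$ is HS.
\end{theorem}

In connection with \cite{GJSS}, Juh\'asz asked whether a nondegenerate
locally connected continuum can lack nontrivial convergent sequences. Van
Mill \cite{vM} gave an infinite-dimensional example under CH. Hart and
Kunen \cite{HK} used $\diamondsuit$ to obtain an HS example with $\dim=1$.
They asked whether one can also have $\ind=1$, and showed that a variant of
their space has $\ind=\infty$. Theorem~\ref{thm-hs} answers their question.
Theorem~\ref{thm-zfc} shows that the extra axiom is needed only for
hereditary separability; we know of no earlier ZFC example, in any
dimension.

These results are sharp in several respects. Hereditary separability
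cannot be obtained in ZFC, or even from CH. Indeed, HS spaces are countably
tight, and the statement that all countably tight compacta are sequential
follows from PFA (Balogh \cite{Ba}) and is consistent with CH (Dow and
Eisworth \cite{DE}). The weight in Theorem~\ref{thm-zfc} cannot be lowered
in ZFC, since under MA all compacta of weight less than $\cont$ are
sequentially compact. Finally, our spaces have bases with zero-dimensional
boundaries, and by \cite[\S4]{HK} scattered boundaries are impossible.

Both continua are obtained from a zero-dimensional compactum by gluing
pairs of points. We record the gluing as a closed graph, and do all the
work with graphs. This way of presenting continua is due to Irwin and
Solecki \cite{IS}. For metrizable locally connected continua it was
developed by Panagiotopoulos and Solecki \cite{PS}, from whom we take the
graph versions of connectedness, monotone maps and non-separating sets.
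Section~\ref{sec-graphs} collects what we need about graphs.
Theorem~\ref{thm-zfc} is proved in Section~\ref{sec-zfc}; the
diagonalization along a tree used there is of the kind familiar from
Shelah's black boxes.

Theorem~\ref{thm-hs} is proved in Sections \ref{sec-thin} and
\ref{sec-hs}. The plan of guessing countable sets and preserving their
strong limit points goes back to Fedorchuk \cite{Fe}, in the form given in
\cite{DK,HK}. Ivanov \cite{Iv} obtained compacta of this type with HS
finite powers, and the use of non-separating fibers comes from
\cite{vM,HK}. To keep boundaries zero-dimensional, we guess tuples which
are closed under adjacency, and preserve only those limit tuples which
retain their edges. Section~\ref{sec-rem} gives examples in every finite
dimension.

\section{On Graphs}
\label{sec-graphs}

\begin{definition}
A \emph{graph} is a compact zero-dimensional space $K$ with a closed,
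reflexive, symmetric relation $\sim$. If $u\sim v$, then $(u,v)$ is an
\emph{edge} and $v$ is a \emph{neighbor} of $u$. Two sets are
\emph{adjacent} if some edge goes from one to the other. A closed set is
\emph{linked} if it is non-empty and is not the union of two non-empty
non-adjacent closed sets. $K$ is \emph{locally linked} if its linked clopen
sets form a base. $K$ is a \emph{matching} if each point has at most one
neighbor other than itself.
\end{definition}

Closed subsets carry the induced relation. Sets which meet are adjacent. A
finite union of linked sets is linked iff these sets form a connected
finite graph under adjacency. So in a locally linked graph, every clopen
set is a finite disjoint union of linked clopen sets: cover it by finitely
many linked clopen subsets and merge those which meet. By compactness,
non-adjacent closed sets have non-adjacent clopen neighborhoods. It follows
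that a decreasing intersection of linked sets is linked.

Continuous maps which preserve edges take linked sets to linked sets. Such
a map $f:K'\to K$ is \emph{monotone} if its fibers are linked and every
edge of $K$ is the image of an edge of $K'$. In an inverse limit of graphs,
two points are neighbors iff all their projections are.

\begin{lemma}
\label{lem-mono}
Preimages of linked sets under monotone maps are linked, and compositions
of monotone maps are monotone. If $K$ is the limit of a well-ordered
inverse system of locally linked graphs $K_\alpha$ with monotone bonding
maps, then the projections $K\to K_\alpha$ are monotone and $K$ is locally
linked.
\end{lemma}
\begin{proof}
Let $f$ be monotone and $A$ linked. If $f\iv(A)$ is the union of non-empty
non-adjacent closed sets $B_0,B_1$, then each $B_i$ is a union of fibers.
There is an edge between $f(B_0)$ and $f(B_1)$, and lifting it gives a
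contradiction. The claim about compositions follows.

Edges of $K_\alpha$ lift to $K$ by compactness. Suppose that a fiber of
$K\to K_\alpha$ is the union of non-adjacent closed sets $B_0,B_1$. By
compactness, their images in some $K_\beta$, $\beta\ge\alpha$, are
non-adjacent. The union of these images is a fiber of
$K_\beta\to K_\alpha$, so one of them is empty. Thus the projections are
monotone, and the preimages of the linked clopen subsets of the $K_\alpha$
form a base of linked sets.
\end{proof}

In a matching, $\sim$ is a closed equivalence relation with classes of size
at most two.

\begin{lemma}
\label{lem-quot}
Let $K$ be an infinite, linked, locally linked matching, and let
$q:K\to Z=K/\mathord\sim$ be the quotient map. Then $Z$ is a locally
connected continuum and $\dim(Z)=\ind(Z)=\Ind(Z)=1$. If $K$ has no
nontrivial convergent sequences, then neither does $Z$.
\end{lemma}
\begin{proof}
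$Z$ is compact Hausdorff and infinite. Disjoint subsets of $Z$ have
non-adjacent preimages, so $q(A)$ is connected whenever $A$ is linked. In
particular, $Z$ is connected and $\dim(Z)\ge1$. Given an open $U\ni z$,
choose for each point of $q\iv\{z\}$ a linked clopen neighborhood inside
$q\iv(U)$. Their union $A$ is linked, so $q(A)\subseteq U$ is a connected
neighborhood of $z$. Hence $Z$ is locally connected.

Let $H_0,H_1\subseteq Z$ be disjoint and closed. Choose a clopen
$A\supseteq q\iv(H_0)$ missing $q\iv(H_1)$, and put
$W=q(A)\cap q(K\setminus A)$. Then $Z\setminus W$ is the union of the
disjoint open sets $Z\setminus q(K\setminus A)\supseteq H_0$ and
$Z\setminus q(A)\supseteq H_1$. Each point of $W$ has exactly one preimage
in $A$, so $W$ is homeomorphic to a closed subset of $K$. Thus
$\Ind(Z)\le1$.

If $\langle q(u_n):n\in\omega\rangle$ is a nontrivial convergent sequence,
then the $u_n$ are distinct and have at most two accumulation points, so
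some subsequence of them converges.
\end{proof}

The following operation will turn our graphs into matchings.

\begin{definition}
\label{def-double}
Let $A_0,A_1$ be disjoint clopen subsets of a graph $K$, and let
$N=K\setminus(A_0\cup A_1)$. The \emph{double} $K[A_0,A_1]$ is the
following graph on $K\times2$. First put $(u,i)\sim(v,j)$ iff $u\sim v$;
then, for each $i<2$, delete all edges between $N\times\{i\}$ and
$A_{1-i}\times2$. Its \emph{core} is the closed set
\[
T=\{(u,i): u\in N \text{ and } u \text{ has a neighbor in } A_i\}.
\]
\end{definition}

\begin{lemma}
\label{lem-double}
Let $K$ be locally linked, let $M=K[A_0,A_1]$, and let $\pi:M\to K$ be the
projection. Then $M$ is locally linked. If $L$ is closed,
$T\subseteq L\subseteq M$, and $\pi(L)=K$, then $\pi\res L$ is monotone.
\end{lemma}
\begin{proof}
If $Q$ is linked and lies in one of $A_0,A_1,N$, then $Q\times\{i\}$ is
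linked. So $M$ is locally linked. The fibers of $\pi\res L$ are linked
because $(u,0)\sim(u,1)$. Now let $u\sim v$. If $u\in N$ and $v\in A_i$,
then $(u,i)\in T\subseteq L$ is a neighbor of both points over $v$. If the
edge is not of this form, in either order, then any points over $u$ and $v$
are neighbors.
\end{proof}

\begin{lemma}
\label{lem-matching}
Let $K$ be the limit of an inverse system as in Lemma~\ref{lem-mono}.
Suppose that every pair of disjoint clopen subsets of $K$ is the preimage
of a pair $A_0,A_1$ in some $K_\beta$ such that $K_{\beta+1}$ is a closed
subgraph of $K_\beta[A_0,A_1]$, with the projection as bonding map. Then
$K$ is a matching.
\end{lemma}
\begin{proof}
Suppose that $v_0\sim u\sim v_1$ with $u,v_0,v_1$ distinct. Apply the
hypothesis to disjoint clopen neighborhoods of $v_0$ and $v_1$ which miss
$u$. The image of $u$ in $K_{\beta+1}$ is then a point of $N\times2$ with
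neighbors in both $A_0\times2$ and $A_1\times2$. The double has no such
point.
\end{proof}

\section{The Inverse Limit in ZFC}
\label{sec-zfc}

We first describe a sequence of finite graphs which approximate a large
graph $\Pi$ very well, although no sequence of points chosen from them
converges.

Let $J_n=\{0,2\}\times\{0,\dots,n+1\}$ and $\Omega=\prod_{n\in\omega}J_n$,
so that $|\Omega|=\cont$. Let $\Pi=\{0,1,2\}^\Omega$, with the product
topology, and put $y\sim y'$ iff $|y(r)-y'(r)|\le1$ for all $r\in\Omega$. A
\emph{basic} subset of $\Pi$ is one of the form
$\{y:y\supseteq\sigma\}$, where $\sigma$ is a finite partial function.

An \emph{$n$-node} is an element $t$ of $\prod_{i\le n}J_i$. Its
\emph{default value} is the first coordinate of $t(n)$, so it is $0$ or
$2$. Two $n$-nodes are \emph{siblings} if they agree below $n$. If $y(r)$
depends only on $r\res(n+1)$, we regard $y$ as a function on $n$-nodes. Let
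$E_n$ be the finite set of all such $y\in\Pi$ which, in each family of
siblings, differ from the default value at no more than one node.

\begin{lemma}
\label{lem-En}
\leavevmode
\begin{enumerate}
\item Each $E_n$ is linked. Each basic set $O$ is linked, and $O\cap E_n$
is linked for all but finitely many $n$.
\item For $n\in\omega$, let $\varepsilon_n\in\{0,2\}$ and let $\lambda_n$
be a positive measure on $E_n$ of mass at most $1$. Then there is an
$r\in\Omega$ such that
$\lambda_n\{y:y(r)\ne\varepsilon_n\}\le1/(n+2)$ for all $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), let $O=\{y:y\supseteq\sigma\}$. The extension of $\sigma$ which is
$1$ elsewhere is a neighbor of every point of $O$, so $O$ is linked.
Suppose that the $r\res n$, for $r\in\operatorname{dom}\sigma$, are
distinct; this holds for all large $n$, and for all $n$ if
$\sigma=\emptyset$. Let $y^*$ take the value $\sigma(r)$ at the node
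$r\res(n+1)$ for $r\in\operatorname{dom}\sigma$, and the default value at
all other $n$-nodes. Then $y^*\in O\cap E_n$. Any $y\in O\cap E_n$ is
joined to $y^*$ by a path in $O\cap E_n$: move its values at those other
nodes toward their defaults, one unit at a time.

For (2), define $r$ by recursion. Given $r\res n$, there are $n+2$ sibling
$n$-nodes $t$ which extend it and have default value $\varepsilon_n$. The
corresponding sets $\{y\in E_n:y(t)\ne\varepsilon_n\}$ are pairwise
disjoint, so one of them has measure at most $1/(n+2)$. Let $r\res(n+1)$ be
that $t$.
\end{proof}

If $\vec A=\langle A_n:n\in\omega\rangle$ is a sequence of pairwise
non-adjacent clopen subsets of a graph $K$, let
\[
K\langle\vec A\rangle=\{(u,y)\in K\times\Pi:
\forall n\,[u\in A_n\to y\in E_n]\}.
\]
This set is closed. Put $(u,y)\sim(u',y')$ iff $u\sim u'$ and $y\sim y'$.

\begin{lemma}
\label{lem-zfc-step}
If $K$ is locally linked, then $K'=K\langle\vec A\rangle$ is locally
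linked and the projection $K'\to K$ is monotone. Also, there is a function
$s:K\times\Pi\to K'$, preserving first coordinates, such that every
non-empty open subset of $K'$ contains $s(V\times O)$ for some non-empty
open $V\subseteq K$ and $O\subseteq\Pi$.
\end{lemma}
\begin{proof}
Call $V\times O$ \emph{good} if $V$ is a linked clopen set, $O$ is basic,
and $O\cap E_n$ is linked whenever $V$ meets $A_n$.

Let $V$ be any non-empty clopen set satisfying this last condition. The
fibers of the projection $K'\cap(V\times O)\to V$ are copies of $O$ or of
$O\cap E_n$, so they are linked. If $u\sim v$ in $V$, then $u$ and $v$ do
not lie in two different sets $A_n$. So some $y\in O$ has
$(u,y),(v,y)\in K'$, and the edge lifts. Thus this projection is monotone.
Taking $V=K$ and $O=\Pi$ shows that $K'\to K$ is monotone. Also,
$K'\cap(V\times O)$ is linked whenever $V\times O$ is good.

Let $(u,y)\in K'$. If $u\in A_n$, then, since $E_n$ is finite, the sets
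$V\times\{y\}$ with $u\in V\subseteq A_n$ and $V$ linked and clopen form a
local base at $(u,y)$. If $u$ is in no $A_n$, then it has neighborhoods
missing any finitely many $A_n$. So by Lemma~\ref{lem-En}(1), the traces of
good sets form a local base at $(u,y)$. Hence $K'$ is locally linked.

Fix continuous retractions $\rho_n$ of $\Pi$ onto the finite sets $E_n$.
Let $s(u,y)=(u,\rho_n(y))$ if $u\in A_n$, and $s(u,y)=(u,y)$ if $u$ is in
no $A_n$. Let $W\subseteq K'$ be open and non-empty. If $W$ has a point
over some $A_n$, then it contains a set $V\times\{y\}$ as above, and we
take $O=\rho_n\iv\{y\}$. Otherwise, choose a good $V\times O$ whose trace
lies in $W$. Then $V$ misses every $A_n$, so
$s(V\times O)=V\times O\subseteq W$.
\end{proof}

\begin{conditions}
The graphs $K_\alpha$, for $\alpha\le\cont$, form an inverse system such
that:
\begin{itemize}
\item[C1.] $K_0=2^\omega$, with any two points neighbors. At limit
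ordinals, $K_\alpha$ is the inverse limit of the earlier graphs.
\item[C2.] Each $K_{\alpha+1}$ has the form $K_\alpha[A_0,A_1]$ or
$K_\alpha\langle\vec A\rangle$, and the bonding map is the projection.
\item[C3.] Let $\alpha<\cont$. For each pair of disjoint clopen subsets of
$K_\alpha$, and each $\omega$-sequence of pairwise non-adjacent clopen
subsets of $K_\alpha$, there is a $\beta\in[\alpha,\cont)$ such that its
preimage in $K_\beta$ is used to form $K_{\beta+1}$.
\end{itemize}
\end{conditions}

By induction, each $K_\alpha$ has weight at most $\cont$, so it has at most
$\cont$ such pairs and sequences. We can therefore arrange (C3) by
splitting $\cont$ into $\cont$ disjoint cofinal sets, one for each task.

Let $K=K_\cont$. By Lemmas \ref{lem-mono}, \ref{lem-double},
\ref{lem-matching} and \ref{lem-zfc-step}, all the bonding maps are
monotone and $K$ is an infinite, linked, locally linked matching. For the
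rest of this section, $q:K\to Z$ is its quotient map. All measures are
Radon.

\begin{lemma}
\label{lem-sep}
Let $U_n$, for $n\in\omega$, be pairwise disjoint open subsets of $Z$. Let
$\lambda_n$ be a positive measure of mass at most $1$ whose support lies in
$U_n$, and let $e\in2^\omega$. Then there is a continuous $f:Z\to[0,1]$
such that $\lambda_n\{z:f(z)\ne e(n)\}\le1/(n+2)$ for all $n$.
\end{lemma}
\begin{proof}
Choose clopen sets $B_n\subseteq K$ with
$q\iv(\operatorname{supp}\lambda_n)\subseteq B_n\subseteq q\iv(U_n)$. They
are pairwise non-adjacent. Since $\operatorname{cf}(\cont)>\omega$, they
are all preimages of clopen subsets of a single $K_\alpha$, $\alpha<\cont$,
and these subsets are pairwise non-adjacent because edges lift. By (C3),
there is a $\beta$ with $K_{\beta+1}=K_\beta\langle\vec A\rangle$, where
$B_n$ is the preimage of $A_n$. Let $h:K\to\Pi$ be the projection to
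$K_{\beta+1}$ followed by the second coordinate map. Then $h$ preserves
edges and $h(B_n)\subseteq E_n$.

Lift $\lambda_n$ to a positive measure $\nu_n$ on $K$; it is concentrated
on $B_n$. Apply Lemma~\ref{lem-En}(2) to the image measures $h(\nu_n)$,
with $\varepsilon_n=2e(n)$, to get $r$. The clopen sets
$C_i=\{u\in K:h(u)(r)=2i\}$, for $i<2$, are non-adjacent, so $q(C_0)$ and
$q(C_1)$ are disjoint closed sets. Let $f$ be $i$ on $q(C_i)$. Then
$\lambda_n\{f\ne e(n)\}\le\nu_n(K\setminus C_{e(n)})\le1/(n+2)$.
\end{proof}

For the Grothendieck property we use the subsequence splitting lemma
(see \cite[\S5.2]{AK}): if $\lambda$ is a finite measure, then every
bounded sequence in $L_1(\lambda)$ has a subsequence $\langle h_n\rangle$
for which there are pairwise disjoint measurable sets $B_n$ such that the
functions $h_n\cdot(1-\chi_{B_n})$ are uniformly integrable. By the
Dunford--Pettis theorem, these functions converge weakly along a further
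subsequence.

\begin{lemma}
\label{lem-groth}
$C(Z)$ is a Grothendieck space.
\end{lemma}
\begin{proof}
It suffices to show that every weak$^*$ null sequence of signed measures
$\mu_n$ with $\|\mu_n\|\le1$ has a weakly convergent subsequence. Apply the
splitting lemma with $\lambda=\sum_n2^{-n}|\mu_n|$. Passing to a
subsequence, we get pairwise disjoint Borel sets $B_n$ such that, with
$\nu_n=\mu_n\res B_n$, the sequence $\mu_n-\nu_n$ converges weakly. Then
$\int f\,d\nu_n$ converges for each $f\in C(Z)$. We are done if
$\|\nu_n\|\to0$. If not, then passing to a subsequence and possibly
changing all signs, we have an $\epsilon>0$ with $\|\nu_n^+\|>7\epsilon$
for all $n$.

Choose disjoint compact $H_n^+,H_n^-\subseteq B_n$, on which $\nu_n$ is
positive and negative respectively, so that $H_n=H_n^+\cup H_n^-$ satisfies
$|\nu_n|(Z\setminus H_n)<\epsilon$. We define infinite sets
$\omega=S_0\supseteq S_1\supseteq\cdots$, numbers $n_k\in S_k$, and open
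sets $V_k\supseteq H_{n_k}$. Given $S_k$, let $\tau$ be a weak$^*$ cluster
point of $\langle|\nu_n|:n\in S_k\rangle$. Since the $H_n$ are disjoint, we
can choose $n_k\in S_k$ with $\tau(H_{n_k})<\epsilon2^{-k-1}$, and then
$V_k$ with $\tau(\overline{V_k})<\epsilon2^{-k-1}$. This last inequality is
a weak$^*$ open condition on positive measures, so
\[
S_{k+1}=\{n\in S_k: n>n_k \ \&\ |\nu_n|(\overline{V_k})<\epsilon2^{-k-1}\}
\]
is infinite.

The open sets $U_k=V_k\setminus\bigcup_{j<k}\overline{V_j}$ are pairwise
disjoint, and $|\nu_{n_k}|(Z\setminus(H_{n_k}\cap U_k))<2\epsilon$. Choose
compact $G_k^\pm\subseteq H_{n_k}^\pm\cap U_k$ with
$|\nu_{n_k}|(Z\setminus(G_k^+\cup G_k^-))<2\epsilon$. The sets
$G_0^+,G_0^-,G_1^+,G_1^-,\dots$ have pairwise disjoint neighborhoods. Apply
Lemma~\ref{lem-sep} to the measures $|\nu_{n_k}|\res G_k^\pm$, asking for
the value $1$ on $G_k^+$ when $k$ is even, and for the value $0$ in all
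other cases. The resulting $f$ satisfies
\[
\int f\,d\nu_{n_k}\ge(7\epsilon-2\epsilon)-2\epsilon-o(1)
\quad(k\text{ even}),\qquad
\int f\,d\nu_{n_k}\le2\epsilon+o(1)\quad(k\text{ odd}).
\]
So $\int f\,d\nu_n$ does not converge, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-zfc}]
By Lemma~\ref{lem-quot}, $Z$ is a locally connected continuum of the right
dimensions. The points $z_n$ of a countably infinite discrete subspace have
pairwise disjoint neighborhoods. By Lemma~\ref{lem-sep}, applied to point
masses, every function from $\{z_n:n\in\omega\}$ to $2$ extends
continuously to a map $Z\to[0,1]$. So the closure of this set is
$\beta\omega$. Hence $Z$ has no nontrivial convergent sequences, and its
weight, which is at most that of $K$, is exactly $\cont$. In view of
Lemma~\ref{lem-groth}, it remains only to show that $K$ is separable.

We have $K_{\alpha+1}\subseteq K_\alpha\times\Pi_\alpha$, where
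$\Pi_\alpha$ is $2$ or $\Pi$. Let
$s_\alpha:K_\alpha\times\Pi_\alpha\to K_{\alpha+1}$ be the identity in the
first case, and the function from Lemma~\ref{lem-zfc-step} in the second.
The space $\Xi=K_0\times\prod_{\alpha<\cont}\Pi_\alpha$ is a product of
$\cont$ finite spaces, so it is separable. Define $x_\beta:\Xi\to K_\beta$
as follows: $x_0$ is the projection,
$x_{\alpha+1}(p)=s_\alpha(x_\alpha(p),p_\alpha)$, and at limits we take the
thread of the earlier values. By induction on $\beta\le\cont$, each
non-empty open subset of $K_\beta$ contains the $x_\beta$-image of a
non-empty open subset of $\Xi$ which depends only on the factors $K_0$ and
$\Pi_\alpha$, $\alpha<\beta$. The successor step is the stated property of
$s_\alpha$, and the limit step is immediate. So $x_\cont$ takes dense sets
to dense sets.
\end{proof}

\section{Thin Sets}
\label{sec-thin}

For Theorem~\ref{thm-hs}, the successor graph will be a closed subgraph of
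a double, obtained by removing many small pieces. This section shows that
the pieces can be removed without losing local linkedness.

\begin{definition}
A closed subset $F$ of a locally linked graph is \emph{thin} if, whenever
$P$ is a linked clopen set and $A,B\subseteq P$ are non-empty and clopen,
some linked clopen $C\subseteq P\setminus F$ meets both $A$ and $B$.
\end{definition}

Closed subsets of thin sets are thin. So is the union of two thin sets:
choose $C$ avoiding the first, and then apply thinness of the second to
$C$, $A\cap C$ and $B\cap C$.

\begin{lemma}
\label{lem-shrink}
Let $F$ be thin, let $S$ be a closed set disjoint from $F$, and let $\QQ$
be a finite family of pairwise disjoint linked clopen sets. Then there are
linked clopen sets $Q^-$, for $Q\in\QQ$, such that
$S\cap Q\subseteq Q^-\subseteq Q\setminus F$, and $Q_1^-,Q_2^-$ are
adjacent whenever $Q_1,Q_2$ are.
\end{lemma}
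\begin{proof}
If $Q_1\ne Q_2$ are adjacent, then some linked clopen
$C\subseteq(Q_1\cup Q_2)\setminus F$ meets both, so there is an edge
between $C\cap Q_1$ and $C\cap Q_2$. Add to $S$ the endpoints of one such
edge for each such pair, and also a point of each $Q\setminus F$; these
sets are non-empty by thinness. Now cover $S\cap Q$ by finitely many linked
clopen subsets of $Q\setminus F$. For any two of them, choose a linked
clopen subset of $Q\setminus F$ meeting both. Let $Q^-$ be the union of all
these sets.
\end{proof}

\begin{lemma}
\label{lem-thin-double}
If $F$ is thin in $K$, then $F\times2$ is thin in $K[A_0,A_1]$.
\end{lemma}
\begin{proof}
Given $P,A,B$ in the double, choose a partition $\QQ$ of $K$ into linked
clopen sets, each inside one of $A_0,A_1,N$, so that $P,A,B$ are unions of
sets $Q\times\{i\}$ with $Q\in\QQ$. Apply Lemma~\ref{lem-shrink} with
$S=\emptyset$. Each $Q^-\times\{i\}$ is linked, and two of these sets are
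adjacent whenever the corresponding sets $Q\times\{i\}$ are. So
$C=\bigcup\{Q^-\times\{i\}:Q\times\{i\}\subseteq P\}$ works.
\end{proof}

\begin{definition}
A \emph{pattern} is a reflexive symmetric relation $\Gamma$ on a positive
integer $m$. A tuple $y\in K^m$ \emph{respects} $\Gamma$ if $y_a\sim y_b$
for all $(a,b)\in\Gamma$. A \emph{$\Gamma$-system} in $K$ is a family
$\FF=\langle F^k_a:k\in\omega,\ a<m\rangle$ of pairwise disjoint non-empty
closed sets such that every neighbor of a point of $F^k_a$ lies in some
$F^k_b$ with $(a,b)\in\Gamma$. A tuple $y\in K^m$ is a \emph{strong limit}
of $\FF$ if, for all neighborhoods $W_a$ of the $y_a$, there are infinitely
many $k$ such that $F^k_a\subseteq W_a$ for all $a<m$.
\end{definition}

The preimage of a $\Gamma$-system under a monotone map is a
$\Gamma$-system.

\begin{lemma}
\label{lem-succ}
Let $K$ be a metrizable locally linked graph, and let $g:K\to2^\omega$ be
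continuous with thin fibers. Fix a double $M=K[A_0,A_1]$ with projection
$\pi$, a finite $Y\subseteq K$, and countably many systems in $K$ (with
various patterns) consisting of thin sets. Then there is a closed $L$ with
$Y\times2\subseteq L\subseteq M$ such that:
\begin{enumerate}
\item $L$ is locally linked and $\pi\res L$ is monotone.
\item The fibers of $(g\circ\pi)\res L$ are thin in $L$.
\item Let $\FF$ be one of the given systems, with pattern $\Gamma$ on $m$.
If $y\in L^m$ respects $\Gamma$ and $\pi(y)$ is a strong limit of $\FF$,
then $y$ is a strong limit of the preimage of $\FF$ in $L$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $T^*=T\cup(Y\times2)$, where $T$ is the core, and fix a metric on $M$.
A \emph{task} consists of one of the given systems $\FF$, with its pattern
$\Gamma$ on $m$, and clopen sets $W_a\subseteq M$ for $a<m$. List the tasks
in type $\omega$, with each occurring infinitely often. We construct clopen
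sets $M=L_0\supseteq L_1\supseteq\cdots$ and finite partitions $\PP_n$ of
$L_n$ into linked clopen sets, starting with any such $\PP_0$, so that:
\begin{itemize}
\item[(a)] $T^*\subseteq L_n$ and $\pi(L_n)=K$.
\item[(b)] Each member of $\PP_{n+1}$ has diameter at most $2^{-n}$ and
lies in a member of $\PP_n$. For $P,P'\in\PP_n$, the set $P\cap L_{n+1}$ is
linked, and it is adjacent to $P'\cap L_{n+1}$ if $P$ is adjacent to $P'$.
\item[(c)] Let $P$ be a linked union of members of $\PP_n$, let
$A,B\in\PP_n$ be subsets of $P$, and let $t\in2^\omega$. Then some linked
union $C\subseteq P$ of members of $\PP_{n+1}$ meets $A$ and $B$ and misses
$(g\circ\pi)\iv\{t\}$.
\item[(d)] Let $\FF,\langle W_a\rangle$ be task $n$. Suppose that some
$y\in\prod_a(W_a\cap L_n)$ respects $\Gamma$ and $\pi(y)$ is a strong limit
of $\FF$. Then there is a $k\ge n$ such that
$L_{n+1}\cap\pi\iv(F^k_a)\subseteq W_a$ for all $a$.
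\end{itemize}
By (b), if $C$ is a linked union of members of $\PP_n$, then
$C\cap L_{n+1}$ is a linked union of members of $\PP_{n+1}$.

Suppose that $L_n$ and $\PP_n$ are given. If there is no $y$ as in (d), let
$L_{n+1}=L_n$. Otherwise, write $y_a=(u_a,i_a)$. Choose clopen
$V_a\ni u_a$, each inside one of $A_0,A_1,N$, with
$V_a\times\{i_a\}\subseteq W_a\cap L_n$. Only finitely many of the $F^k_a$
meet $Y$, so we can fix $k\ge n$ with $F^k_a\subseteq V_a\setminus Y$ for
all $a$. The set
\[
F=\bigcup_{a<m}F^k_a\times\{1-i_a\}
\]
is thin in $M$ by Lemma~\ref{lem-thin-double}.

We claim that $F$ misses $T^*$. It misses $Y\times2$ by the choice of $k$.
Suppose that $u\in F^k_a$ and $(u,1-i_a)\in T$. Then $u\in N$, and $u$ has
a neighbor $v\in A_{1-i_a}$. We have $v\in F^k_b$ for some $b$ with
$(a,b)\in\Gamma$. Hence $V_a\subseteq N$ and $V_b\subseteq A_{1-i_a}$, so
$y_a\in N\times\{i_a\}$ and $y_b\in A_{1-i_a}\times2$. All edges between
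these two sets were deleted, but $y_a\sim y_b$ because $y$ respects
$\Gamma$. This proves the claim.

Choose pairwise disjoint clopen sets $O_a$ with
$F^k_a\subseteq O_a\subseteq V_a$ such that $O_a\times\{1-i_a\}$ misses
$T^*$. Let $S=L_n\setminus\bigcup_a(O_a\times\{1-i_a\})$. Then $S$ misses
$F$ and contains $T^*$. It also contains each $O_a\times\{i_a\}$, so
$\pi(S)=K$. Apply Lemma~\ref{lem-shrink} to $F$, $S$ and $\PP_n$, and let
$L_{n+1}=\bigcup\{P^-:P\in\PP_n\}$. This gives (a), the second sentence of
(b), and (d), since
$L_{n+1}\cap\pi\iv(F^k_a)\subseteq F^k_a\times\{i_a\}\subseteq W_a$.

To define $\PP_{n+1}$, consider one of the finitely many triples $P,A,B$ in
(c). The fibers of $g\circ\pi$ are thin in $M$ by
Lemma~\ref{lem-thin-double}. So for each $t$ there is a linked clopen
$C_t\subseteq P\cap L_{n+1}$ which meets $A$ and $B$ and misses the fiber
over $t$. It also misses the fibers over a neighborhood of $t$, so finitely
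many $C_t$ serve for all $t$. Take $\PP_{n+1}$ fine enough to satisfy (b)
and to make each of these finitely many sets a union of its members.

Let $L=\bigcap_nL_n$. By (a), compactness and Lemma~\ref{lem-double},
$\pi\res L$ is monotone. If $C$ is a linked union of members of some
$\PP_n$, then $C\cap L$ is a decreasing intersection of linked sets, so it
is linked, and in particular non-empty. This proves (1).

For (2), let $P'$ be linked and clopen in $L$, let $A',B'\subseteq P'$ be
non-empty and clopen, and let $t\in2^\omega$. For large $n$, each of
$P',A',B'$ is a union of traces on $L$ of members of $\PP_n$. The union $P$
of the members which meet $P'$ is linked, and $P\cap L=P'$. Choose
$A,B\in\PP_n$ with traces inside $A',B'$, and take $C$ from (c). Then
$C\cap L\subseteq P'$ is linked and clopen in $L$ and misses the fiber over
$t$. It meets $A'$ and $B'$, because $C\cap A$ and $C\cap B$ each contain a
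member of $\PP_{n+1}$.

Finally, (3) follows from (d), since each task occurs infinitely often.
\end{proof}

\section{The Inverse Limit under $\diamondsuit$}
\label{sec-hs}

Let $\Gamma$ be a pattern on $m$. Call $d\in K^m$ \emph{$\Gamma$-exact} if
its entries are distinct and the neighbors of each $d_a$ are exactly the
$d_b$ with $(a,b)\in\Gamma$. Two tuples are \emph{disjoint} if they have no
entry in common. Call $D\subseteq K^m$ \emph{admissible}, with pattern
$\Gamma$, if it is a countably infinite set of pairwise disjoint
$\Gamma$-exact tuples.

Restrictions of tuples are taken entrywise. By $\diamondsuit$, fix
countable sets $D_\alpha$, for $\omega\le\alpha<\omega_1$, such that for
every $m$ and every sequence $\langle e^\xi:\xi<\omega_1\rangle$ in
$(2^{\omega_1})^m$,
\begin{equation}
\{\alpha: D_\alpha=\{e^\xi\res\alpha:\xi<\alpha\}\}
\text{ is stationary.}\tag{$*$}
\end{equation}
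We now build graphs $K_\alpha\subseteq2^\alpha$ for
$\omega\le\alpha\le\omega_1$. Call $\alpha<\omega_1$ \emph{active} if it is
a limit ordinal and $D_\alpha$ is admissible in $K_\alpha$. In that case,
enumerate $D_\alpha$ as $\{d^k:k\in\omega\}$ without repetition. For
$\beta\ge\alpha$, let $\FF^\beta_\alpha$ be the system formed by the fibers
$\{x\in K_\beta:x\res\alpha=d^k_a\}$.

\begin{conditions}
For $\omega\le\alpha\le\beta\le\omega_1$:
\begin{itemize}
\item[C4.] $K_\omega=2^\omega$, with any two points neighbors. $K_\beta$ is
locally linked, and restriction is a monotone map $K_\beta\to K_\alpha$. At
limits $\beta>\omega$, $K_\beta$ is the inverse limit of the earlier
graphs.
\item[C5.] If $\beta<\omega_1$, the fibers of $K_\beta\to K_\omega$ are
thin in $K_\beta$.
\item[C6.] If $\alpha<\omega_1$ and $A_0,A_1\subseteq K_\alpha$ are
disjoint and clopen, then for some countable $\gamma\ge\alpha$,
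$K_{\gamma+1}$ is a closed subgraph of the double of $K_\gamma$ determined
by the preimages of $A_0,A_1$.
\item[C7.] Let $\alpha$ be active, with pattern $\Gamma$ on $m$. If
$y\in K_\beta^m$ respects $\Gamma$ and $y\res\alpha$ is an accumulation
point of $D_\alpha$, then $y$ is a strong limit of $\FF^\beta_\alpha$.
\item[C8.] If $\alpha$ is active and $i<2$, then for infinitely many
$d\in D_\alpha$, every $x\in K_{\alpha+1}$ extending $d_0$ has
$x(\alpha)=i$.
\end{itemize}
\end{conditions}

\begin{lemma}
There are graphs $K_\alpha$ satisfying \textup{(C4--C8)}.
\end{lemma}
\begin{proof}
Points of $K_\omega$ are thin, since it has no isolated points and all its
non-empty closed sets are linked. Condition (C7) is trivial when
$\beta=\alpha$.

Given $K_\beta$, let $K_{\beta+1}$ be the $L$ of Lemma~\ref{lem-succ},
where $g$ is restriction to $\omega$ and the systems are the
$\FF^\beta_\alpha$ for active $\alpha\le\beta$. Their members are thin,
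being closed subsets of fibers of $g$. This preserves (C4), (C5) and (C7),
whatever $A_0,A_1$ and $Y$ are. When $\beta$ is a successor, we take
$Y=\emptyset$ and choose $A_0,A_1$ by bookkeeping so as to achieve (C6);
there are only $\aleph_1$ pairs to consider. When $\beta$ is a limit, we
take $A_0=A_1=\emptyset$. If $\beta$ is active, with pattern $\Gamma$, let
$Y$ be the set of entries of an accumulation point $z$ of $D_\beta$;
otherwise let $Y=\emptyset$. In the active case $z$ respects $\Gamma$,
since this is a closed condition. So for each $i<2$, the tuple
$\langle(z_a,i):a<m\rangle$ lies in $K_{\beta+1}^m$ and respects $\Gamma$.
Applying (C7) to it gives (C8).

At a limit $\beta>\omega$, (C4) follows from Lemma~\ref{lem-mono}. Any
finitely many clopen subsets of $K_\beta$ are preimages of clopen subsets
of a single earlier $K_\gamma$. This gives (C7), since restrictions of $y$
respect $\Gamma$. It also gives (C5), since images and preimages of linked
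sets under $K_\beta\to K_\gamma$ are linked.
\end{proof}

Let $K=K_{\omega_1}$. By (C4), (C6) and Lemma~\ref{lem-matching}, $K$ is an
infinite, linked, locally linked matching.

\begin{lemma}
\label{lem-reflect}
Let $e^\xi$, for $\xi<\omega_1$, be $\Gamma$-exact tuples in $K$, any two
of which are equal or disjoint, with the $e^n$ for $n<\omega$ distinct.
Then for stationarily many $\alpha$: $\alpha$ is active with pattern
$\Gamma$, $D_\alpha=\{e^\xi\res\alpha:\xi<\alpha\}$, and restriction to
$\alpha$ is one-to-one on the set $X_\alpha$ of all entries of the $e^\xi$
with $\xi<\alpha$.
\end{lemma}
\begin{proof}
If $x\in K$ and $B\subseteq K$ is a clopen set containing no neighbor of
$x$, fix a clopen $V(x,B)\ni x$ which is not adjacent to $B$. Each clopen
subset of $K$ depends on finitely many coordinates, and only countably many
depend on coordinates below a given countable ordinal. So there is a club
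of limit ordinals $\alpha>\omega$ such that restriction is one-to-one on
$X_\alpha$, and $V(x,B)$ depends only on coordinates below $\alpha$
whenever $x\in X_\alpha$ and $B$ does.

Fix such an $\alpha$ and $x\in X_\alpha$. Suppose that $v\in K_\alpha$ is
not the restriction of one of the (at most two) neighbors of $x$. Choose a
clopen neighborhood of $v$ missing those restrictions, and let $B$ be its
preimage in $K$. Since edges lift, the images of $V(x,B)$ and $B$ in
$K_\alpha$ are non-adjacent. So $v$ is not a neighbor of $x\res\alpha$.
Thus the neighbors of $x\res\alpha$ are exactly the restrictions of the
neighbors of $x$, and $\{e^\xi\res\alpha:\xi<\alpha\}$ is admissible with
pattern $\Gamma$. Now apply $(*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-hs}]
Let $Z=K/\mathord\sim$. By Lemma~\ref{lem-quot}, and since $Z^n$ is a
continuous image of $K^n$, it suffices to show that $K$ has no nontrivial
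convergent sequences and that each $K^n$ is HS.

Let $x_n$, for $n\in\omega$, be distinct points of $K$. Passing to a
subsequence, assume that their equivalence classes are distinct and have
the same size. Let $e^n$ list the class of $x_n$, starting with $x_n$, and
let $e^\xi=e^0$ for $\xi\ge\omega$. Take $\alpha$ from
Lemma~\ref{lem-reflect}. By (C8), $x_n(\alpha)$ takes each of the values
$0$ and $1$ infinitely often. So the sequence does not converge.

Now suppose that $K^n$ is not HS. Then it contains a left-separated
sequence $\langle x^\xi:\xi<\omega_1\rangle$; that is, no $x^\eta$ is in
the closure of $\{x^\xi:\xi<\eta\}$. Let $e^\xi$ list, without repetition,
the union of the classes of the entries of $x^\xi$. After thinning out, we
may assume that the $e^\xi$ are exact with a common pattern, that each
$x^\xi$ is obtained from $e^\xi$ by the same selection of coordinates, and
that the sets of entries of the $e^\xi$ form a $\Delta$-system in which
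each point of the root always occupies the same position. Then
$\langle e^\xi:\xi<\omega_1\rangle$ is left-separated too. The root is a
union of classes. Deleting it, we may assume that the $e^\xi$ are pairwise
disjoint $\Gamma$-exact tuples, of some length $m\ge1$, and still
left-separated.

There is a club of limit ordinals $\alpha>\omega$ such that, whenever
$\omega\le\delta<\alpha$ and $W\subseteq K_\delta^m$ is clopen, the set
$\{\xi:e^\xi\res\delta\in W\}$ either is a subset of $\alpha$ or has
infinitely many members below $\alpha$. Fix $\alpha$ in this club as in
Lemma~\ref{lem-reflect}. Then $e^\alpha\res\alpha$ is an accumulation point
of $D_\alpha$, and $e^\alpha$ respects $\Gamma$. By (C7), $e^\alpha$ is a
strong limit of $\FF^{\omega_1}_\alpha$. So every neighborhood of
$e^\alpha$ contains some $e^\xi$ with $\xi<\alpha$, a contradiction.
\end{proof}

\section{Further Remarks}
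\label{sec-rem}

Taking powers gives examples in all finite dimensions.

\begin{corollary}
For each integer $n\ge1$ there is a separable locally connected continuum
$X$ with no nontrivial convergent sequences such that
$\dim(X)=\ind(X)=\Ind(X)=n$. Under $\diamondsuit$, all finite powers of $X$
can be made HS.
\end{corollary}
\begin{proof}
Let $X=Z^n$, with $Z$ from Theorem \ref{thm-zfc} or \ref{thm-hs}. Only the
dimensions need checking. By a theorem of Morita \cite{Mo}, multiplying a
non-empty compact space by a compact space of covering dimension one raises
its covering dimension by one. So $\dim(X)=n$.

A \emph{$k$-box} is a product of $n$ closed subsets of $Z$, at most $k$ of
which equal $Z$, the others being zero-dimensional. We show by induction on
$k$ that every finite union $S$ of $k$-boxes has $\Ind(S)\le k$. This is
clear for $k=0$. For $k>0$, let $Y$ be the union of the zero-dimensional
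factors of these boxes; it is compact and zero-dimensional. Each $z\in Z$
has arbitrarily small open neighborhoods $U$ such that $\partial U$ is
zero-dimensional and misses $Y$. Indeed, given an open $O\ni z$, take $Y_0$
clopen in $Y\cup\{z\}$ with $z\in Y_0\subseteq O$, and use $\Ind(Z)=1$ to
separate $Y_0$ from $(Y\setminus Y_0)\cup(Z\setminus O)$.

Given two disjoint closed subsets of $S$, cover the first by finitely many
products of such sets $U$, with closures missing the second. The boundary
of their union meets $S$ in a closed subset of a finite union of
$(k-1)$-boxes. So $\Ind(S)\le k$, and $k=n$ gives $\Ind(X)\le n$.
\end{proof}

As noted in Section~\ref{sec-intro}, Theorem~\ref{thm-hs} needs some
hypothesis beyond CH. We do not know whether $\diamondsuit$ can be replaced
by the mere existence of an infinite compact HS space with no nontrivial
convergent sequences.

\begin{thebibliography}{99}

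\bibitem{AK} F. Albiac and N. J. Kalton, \emph{Topics in Banach Space
Theory}, Springer, 2006.

\bibitem{Ba} Z. Balogh, On compact Hausdorff spaces of countable
tightness, \emph{Proc. Amer. Math. Soc.} 105 (1989) 755--764.

\bibitem{DE} A. Dow and T. Eisworth, CH and the Moore--Mr\'owka problem,
\emph{Topology Appl.} 195 (2015) 226--238.

\bibitem{DK} M. D\v zamonja and K. Kunen, Measures on compact HS spaces,
\emph{Fund. Math.} 143 (1993) 41--54.

\bibitem{Eng} R. Engelking, \emph{Theory of Dimensions, Finite and
Infinite}, Heldermann, 1995.

\bibitem{Fe} V. V. Fedorchuk, Fully closed mappings and the consistency of
some theorems of general topology with the axioms of set theory,
\emph{Mat. Sb.} 99 (1976) 3--33.

\bibitem{GJSS} J. Gerlits, I. Juh\'asz, L. Soukup, and Z.
Szentmikl\'ossy, Characterizing continuity by preserving compactness and
connectedness, \emph{Proceedings of the Ninth Prague Topological
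Symposium}, 2002, 93--118; arXiv:math/0204125.

\bibitem{HK} J. E. Hart and K. Kunen, One dimensional locally connected
S-spaces, arXiv:0710.1085.

\bibitem{IS} T. Irwin and S. Solecki, Projective Fra\"\i ss\'e limits and
the pseudo-arc, \emph{Trans. Amer. Math. Soc.} 358 (2006) 3077--3096.

\bibitem{Iv} A. V. Ivanov, On bicompacta all finite powers of which are
hereditarily separable, \emph{Dokl. Akad. Nauk SSSR} 243 (1978)
1109--1112.

\bibitem{vM} J. van Mill, A locally connected continuum without convergent
sequences, \emph{Topology Appl.} 126 (2002) 273--280.

\bibitem{Mo} K. Morita, On the dimension of product spaces, \emph{Amer. J.
Math.} 75 (1953) 205--223.

\bibitem{PS} A. Panagiotopoulos and S. Solecki, A combinatorial model for
the Menger curve, arXiv:1803.02516.

\end{thebibliography}

\end{document}
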